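\documentclass[11pt]{article}
\usepackage{amsmath}

\def\d{\delta}
\def\ot{\otimes}
\def\T{{\cal T}}
\def\PP{{\cal P}}
\def\NM{{\mathbf N}}
\def\End{{\rm End}_{\cal P}}

\newtheorem{thm}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf Twisted descent algebras and the distributive law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a short proof of the main theorem of Patras and
Schocker on twisted descent algebras \cite[Section~3]{ps}. According to
that theorem, the twisted descent algebra of a cocommutative twisted
bialgebra is stable under composition, and its natural linear generators
compose by Tits' rule for ordered set partitions. We obtain the rule from
the distributivity of composition over convolution.\par

The subject goes back to Solomon's descent algebra \cite{s} and to Tits'
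interpretation of it by a product of faces in the Coxeter complex
\cite{ti}. Solomon's multiplication rule was later found to govern the
convolution products of graded projections, in the tensor algebra \cite{r}
and in any connected graded cocommutative bialgebra \cite{p}. Grinberg has
extended it to arbitrary graded bialgebras \cite{gr}. The theorem of
\cite{ps} is the counterpart, for Tits' product, in the twisted setting of
Barratt and Joyal \cite{ba,joy}.\par

The proof in \cite{ps} moves an $n$-fold coproduct past a $k$-fold
product. It then moves the graded projections past both, finds the one
surviving term in a double sum over $n\times k$ arrays of sets, and
reorders $nk$ tensor factors. The simplest proof known to us is that of
Aguiar and Mahajan \cite[Section~13]{am}. Its final computation is brief,
because it draws on a calculus of higher products and coproducts indexed by
set decompositions, which is developed beforehand. It needs their
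compatibility for an arbitrary pair of decompositions, their associativity
and coassociativity under refinement, and the invariance of higher
coproducts under permutations of the blocks. Tits' product is already
present in the first of these statements, which becomes an axiom in
\cite{am2}.\par
\medskip

None of this is needed after a change of generators. In place of the
projection $1_S$ onto the component of degree $S$, we use the projection
$p_S$ onto all components whose degree is \emph{contained} in $S$. The maps
$p_S$ respect the product and the coproduct, and
$p_S\circ p_T=p_{S\cap T}$. The composite
$$
(p_{S_1}\ast\cdots\ast p_{S_n})\circ(p_{T_1}\ast\cdots\ast p_{T_k})
$$
can therefore be multiplied out like a product of two sums, and the
result, read in a single degree, is the theorem. The bialgebra axiom and
cocommutativity are each invoked once, in their defining form with two
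factors. There is no higher compatibility formula, no sum over arrays, and
no permutation other than the exchange of two adjacent factors.\par

The rules used for multiplying out (Lemmas~\ref{distr} and~\ref{closed})
are classical, and we reprove them. They are the bialgebra form of the
calculus of sums of endomorphisms of a nonabelian group \cite{fr}, and are
familiar from the composition of convolution powers of the identity
\cite{gs}, \cite[Section~4.5]{lo}; see also \cite[Section~10]{gr2}. For
ordinary descents, related expansions occur as products of alphabets in
noncommutative symmetric functions \cite{k} and as the composition rule for
biased riffle shuffles \cite{fu}. Our contribution is to bring the twisted
theorem within the scope of these rules by means of the maps $p_S$
(Lemma~\ref{proj}), a step which we have not found in the literature.\par

Section~1 fixes the definitions, and Section~2 contains the whole proof. In
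Section~3, two further known formulas are derived from the same
computation.

\section{Twisted bialgebras and their descent algebras}

Let $\bf k$ be a commutative ring and $\PP$ the set of finite subsets of
$\NM$. A tensor species $B$ consists of $\bf k$-modules $B_X$, $X\in\PP$,
on which bijections act functorially. As in \cite{ps}, we take
$B_\emptyset={\bf k}$. The tensor product of species is given by
$$
(A\ot B)_X=\bigoplus_{U\sqcup V=X}A_U\ot B_V,
$$
where $\sqcup$ denotes disjoint union, and its symmetry is
$\tau(x\ot y)=y\ot x$.

\begin{de}
A twisted bialgebra is a tensor species $B$ with an associative unital
product $m:B\ot B\to B$ and a coassociative counital coproduct
$\d:B\to B\ot B$ which is a morphism of algebras. It is cocommutative if
$\tau\circ\d=\d$, and commutative if $m\circ\tau=m$.
\end{de}

We write $xy$ for $m(x\ot y)$ and use Sweedler's notation:
$\d(x)=\sum x_1\ot x_2$, with further indices for iterated coproducts. For
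$x\in B_X$, the factors in each term are chosen homogeneous, so that their
degrees are pairwise disjoint with union $X$. For $x$ and $y$ of disjoint
degrees, the bialgebra axiom reads
\begin{equation}\label{axiom}
\d(xy)=\sum x_1y_1\ot x_2y_2 .
\end{equation}

Let $\End(B)$ be the set of linear endomorphisms of $\bigoplus_X B_X$ that
preserve every $B_X$. They are not required to commute with bijections. The
convolution product on $\End(B)$ is
$$
f\ast g:=m\circ(f\ot g)\circ\d .
$$
It is bilinear, and it is associative because $m$ is associative and $\d$
is coassociative. Explicitly,
$(f_1\ast\cdots\ast f_n)(x)=\sum f_1(x_1)\cdots f_n(x_n)$.

\begin{de}
For $S\in\PP$, let $1_S\in\End(B)$ be the identity on $B_S$ and zero on the
other components. The twisted descent algebra $\T_B$ is the subalgebra of
$(\End(B),\ast)$ generated by the maps $1_S$.
\end{de}

Set $1_{(S_1,\ldots,S_n)}:=1_{S_1}\ast\cdots\ast 1_{S_n}$. Here and below,
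sequences have at least one term, and empty sets are allowed. The explicit
formula for convolution shows that
\begin{equation}\label{support}
1_{(S_1,\ldots,S_n)}\ \mbox{ vanishes on $B_X$ unless }\
X=S_1\sqcup\ldots\sqcup S_n .
\end{equation}
Hence $\T_B$ is spanned by the maps $1_{(S_1,\ldots,S_n)}$ with pairwise
disjoint $S_i$. Among them is $1_\emptyset$, the unit for convolution.

\section{The composition of twisted descents}

\begin{thm}[Patras and Schocker]\label{main}
Let $B$ be a cocommutative twisted bialgebra, and let
$X=S_1\sqcup\ldots\sqcup S_n$ and $Y=T_1\sqcup\ldots\sqcup T_k$ be in
$\PP$. Then
$$
1_{(S_1,\ldots,S_n)}\circ 1_{(T_1,\ldots,T_k)}
=
\begin{cases}
1_{(S_1\cap T_1,\ldots,S_1\cap T_k,\;\ldots\;,
    S_n\cap T_1,\ldots,S_n\cap T_k)} & \mbox{if } X=Y,\\
0 & \mbox{if } X\neq Y.
\end{cases}
$$
In particular, $\T_B$ is closed under composition.
\end{thm}

The case $X\neq Y$ follows from (\ref{support}), and the last assertion
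follows from the formula by bilinearity. For the case $X=Y$ we use three
lemmas. Call $f\in\End(B)$ \emph{multiplicative} if
$f\circ m=m\circ(f\ot f)$, and \emph{comultiplicative} if
$\d\circ f=(f\ot f)\circ\d$.

\begin{lem}\label{distr}
If $a$ is multiplicative and $c$ is comultiplicative, then, for all
$f,g\in\End(B)$,
$$
a\circ(f\ast g)=(a\circ f)\ast(a\circ g),
\qquad
(f\ast g)\circ c=(f\circ c)\ast(g\circ c).
$$
\end{lem}

Indeed, both sides of the first identity equal
$m\circ(a\ot a)\circ(f\ot g)\circ\d$, and both sides of the second equal
$m\circ(f\ot g)\circ(c\ot c)\circ\d$.

\begin{lem}\label{closed}
If $B$ is cocommutative and $f,g$ are comultiplicative, then $f\ast g$ is
comultiplicative.
\end{lem}

By (\ref{axiom}) and the hypothesis on $f$ and $g$, we have
$$
\d\big((f\ast g)(x)\big)=\sum f(x_1)g(x_3)\ot f(x_2)g(x_4).
$$
By coassociativity, $\sum x_1\ot x_2\ot x_3\ot x_4$ arises from the
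threefold coproduct of $x$ by applying $\d$ to the middle factor.
Cocommutativity thus allows us to exchange $x_2$ and $x_3$, which gives
$\sum(f\ast g)(x_1)\ot(f\ast g)(x_2)$, as required.\par
\medskip

We now change generators, and put
$$
p_S:=\sum_{U\subseteq S}1_U,
\qquad
p_{(S_1,\ldots,S_n)}:=p_{S_1}\ast\cdots\ast p_{S_n}.
$$
Thus $p_S$ is the identity on $B_U$ if $U\subseteq S$, and is zero on $B_U$
otherwise. In particular, $p_S\circ p_T=p_{S\cap T}$.

\begin{lem}\label{proj}
Each $p_S$ is multiplicative and comultiplicative. If
$X=S_1\sqcup\ldots\sqcup S_n$, then $p_{(S_1,\ldots,S_n)}$ and
$1_{(S_1,\ldots,S_n)}$ agree on $B_X$.
\end{lem}

A union $W=U\sqcup V$ lies in $S$ if and only if both $U$ and $V$ do. So,
in degree $W$, the maps $p_S$ and $p_S\ot p_S$ are both the identity if
$W\subseteq S$, and both zero otherwise. As $m$ and $\d$ preserve degrees,
the first claim follows. Next, $p_{(S_1,\ldots,S_n)}$ is the sum of the
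maps $1_{(U_1,\ldots,U_n)}$ with $U_i\subseteq S_i$. By (\ref{support}),
such a term vanishes on $B_X$ unless the $U_i$ cover $X$, that is, unless
$U_i=S_i$ for all $i$. This proves the second claim.\par
\medskip

To prove the theorem, let $c:=p_{T_1}\ast\cdots\ast p_{T_k}$. Since $p_S$
is multiplicative, Lemma~\ref{distr} gives, for every $S\in\PP$,
\begin{equation}\label{row}
p_S\circ c=p_{S\cap T_1}\ast\cdots\ast p_{S\cap T_k}.
\end{equation}
Since $c$ is comultiplicative by Lemmas~\ref{closed} and~\ref{proj},
Lemma~\ref{distr} also gives
\begin{equation}\label{grid}
\begin{split}
p_{(S_1,\ldots,S_n)}\circ p_{(T_1,\ldots,T_k)}
&=(p_{S_1}\circ c)\ast\cdots\ast(p_{S_n}\circ c)\\
&=p_{(S_1\cap T_1,\ldots,S_1\cap T_k,\;\ldots\;,
      S_n\cap T_1,\ldots,S_n\cap T_k)}.
\end{split}
\end{equation}
When $X=Y$, each of the families $(S_i)$, $(T_j)$ and $(S_i\cap T_j)$ has
disjoint union $X$. By Lemma~\ref{proj}, the restriction of (\ref{grid}) to
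$B_X$ is then the asserted formula on $B_X$. On every other component, both
sides of that formula vanish by (\ref{support}). This proves
Theorem~\ref{main}.\par
\medskip

The companion formula of \cite{ps} for commutative $B$ is obtained by
multiplying out in the opposite order. Lemmas~\ref{distr} and~\ref{proj}
hold in any twisted bialgebra. If $B$ is commutative and $f,g$ are
multiplicative, then so is $f\ast g$, since
$$
(f\ast g)(xy)=\sum f(x_1)f(y_1)g(x_2)g(y_2)=(f\ast g)(x)\,(f\ast g)(y).
$$
Thus $c$ is multiplicative, and
$c\circ p_{(S_1,\ldots,S_n)}=(c\circ p_{S_1})\ast\cdots\ast(c\circ p_{S_n})$.
As $p_S$ is comultiplicative,
$c\circ p_S=p_{S\cap T_1}\ast\cdots\ast p_{S\cap T_k}$. For $X=Y$,
restriction to $B_X$ now yields
$$
1_{(T_1,\ldots,T_k)}\circ 1_{(S_1,\ldots,S_n)}
=1_{(S_1\cap T_1,\ldots,S_1\cap T_k,\;\ldots\;,
     S_n\cap T_1,\ldots,S_n\cap T_k)}.
$$

\section{Applications to reciprocity and classical descents}

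Patras and Schocker deduce from their theorem a twisted version
\cite[Section~4]{ps} of the reciprocity law of \cite[Proposition~5.2]{g}.
In the present approach, this law is the second identity of
Lemma~\ref{distr}, read in one degree. The maps $f$ and $g$ in it need not
lie in $\T_B$.

\begin{cor}
Let $B$ be cocommutative and $X=T_1\sqcup\ldots\sqcup T_k$. For
$U\subseteq X$, put $h_U:=1_{(U\cap T_1,\ldots,U\cap T_k)}$. Then, for all
$f,g\in\End(B)$,
$$
(f\ast g)\circ h_X=\sum_{U\sqcup V=X}(f\circ h_U)\ast(g\circ h_V).
$$
\end{cor}

By (\ref{support}), both sides vanish on the components other than $B_X$.
Let $c=p_{(T_1,\ldots,T_k)}$ as before. For $U\subseteq X$, the map $p_U$
is the identity on $B_U$, so (\ref{row}) and Lemma~\ref{proj} show that
$c=h_U$ on $B_U$. On $B_X$, the left hand side is therefore
$(f\ast g)\circ c=(f\circ c)\ast(g\circ c)$. Splitting the coproduct into
its components in the modules $B_U\ot B_V$ turns this into the right hand
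side.\par
\medskip

Finally, let $H=\bigoplus_{d\geq 0}H_d$ be an ordinary graded cocommutative
bialgebra, with projections $\pi_d$ onto the $H_d$. Extend the scalars to
the polynomial ring ${\bf k}[s_1,\ldots,s_n,t_1,\ldots,t_k]$, and put
$\theta_u:=\sum_d u^d\pi_d$ for each scalar $u$. These maps are
multiplicative and comultiplicative, and
$\theta_u\circ\theta_v=\theta_{uv}$. Lemmas~\ref{distr} and~\ref{closed}
hold for $H$ with the same proofs, so the computation (\ref{grid}) gives
\begin{multline*}
(\theta_{s_1}\ast\cdots\ast\theta_{s_n})\circ
(\theta_{t_1}\ast\cdots\ast\theta_{t_k})\\
=\theta_{s_1t_1}\ast\cdots\ast\theta_{s_1t_k}\ast\cdots\ast
 \theta_{s_nt_1}\ast\cdots\ast\theta_{s_nt_k}.
\end{multline*}
Evaluate both sides on an element of $H$ and compare the coefficients of
$s_1^{a_1}\cdots s_n^{a_n}t_1^{b_1}\cdots t_k^{b_k}$. The result is
Solomon's rule in the form given in \cite{p}:
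\begin{multline*}
(\pi_{a_1}\ast\cdots\ast\pi_{a_n})\circ(\pi_{b_1}\ast\cdots\ast\pi_{b_k})\\
=\sum\pi_{d_{11}}\ast\cdots\ast\pi_{d_{1k}}\ast\cdots\ast
     \pi_{d_{n1}}\ast\cdots\ast\pi_{d_{nk}},
\end{multline*}
where $(d_{ij})$ runs over the matrices of nonnegative integers with row
sums $a_i$ and column sums $b_j$. The twisted case requires no
indeterminates: by Lemma~\ref{proj}, the degree $X$ alone selects the
desired term.

\end{document}
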